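\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\om}{\omega^\times}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\GL}{\operatorname{GL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The spectrum of multiplicative exponents]{The spectrum of multiplicative Diophantine exponents on affine subspaces and their nondegenerate submanifolds, and systems of linear forms}
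\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the values taken by the multiplicative Diophantine exponent on a nondegenerate submanifold of an arbitrary affine subspace, and the Hausdorff dimension of the corresponding level sets. We do the same for systems of linear forms whose rows vary independently in parallel subspaces. For general manifolds of matrices we prove that the almost sure exponent is inherited, and show that the dimensions need not be.
\end{abstract}

\maketitle

\section{Introduction}

Let $M_{m,n}$ be the space of real $m\times n$ matrices, and identify $\R^n$ with $M_{1,n}$. For $\q\in\Z^n$ put $\Pi_+(\q)=\prod_j|q_j|_+$, where $|q|_+=\max(1,|q|)$. Given $\psi\colon\N\to(0,\infty)$, let $W^\times(\psi)$ be the set of $Y\in M_{m,n}$, with rows $\y_1,\dots,\y_m$, such that
\begin{equation}\label{eq:def}
\prod_{i=1}^m|\langle\q,\y_i\rangle+p_i|<\psi\big(\Pi_+(\q)\big)
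\end{equation}
is solvable in $\p\in\Z^m$ for infinitely many $\q\in\Z^n$. The multiplicative exponent and its upper level sets are
\[
\om(Y)=\sup\{v\mid Y\in W^\times(k\mapsto k^{-v/n})\},\qquad W_v^\times=\{Y\mid\om(Y)\ge v\}.
\]
Dirichlet's theorem gives $\om(Y)\ge n$. For a submanifold $\MM$, we write $\om(\MM)$ for the essential supremum of $\om$ on $\MM$.

Manifolds and maps will be $C^\infty$. A map $\f$ into an affine subspace $\LL$ is \emph{nondegenerate in $\LL$ at $x$} if its partial derivatives of positive order at $x$ span the linear part of $\LL$. A submanifold is \emph{nondegenerate} in $\LL$ if its parameterizations have this property almost everywhere, and \emph{everywhere nondegenerate} if they have it at all points. A connected analytic manifold is everywhere nondegenerate in its affine span.

Kleinbock and Margulis \cite{KM} settled conjectures of Baker and Sprind\v{z}uk by proving that $\om(\MM)=n$ when $\MM$ is nondegenerate in $\R^n$. Kleinbock \cite{K1} showed that the equality $\om(\LL)=n$ passes from an affine subspace to its nondegenerate submanifolds. In \cite{K2} he proved that the ordinary exponent is inherited whatever its value, and in \cite[\S6.3]{K2} he proposed the multiplicative problem. Zhang solved it in codimension one, leaving higher codimension as a question.

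\begin{theorem}[\cite{Z}]\label{thm:zhang}
Let $\LL\subset\R^n$ be the hyperplane $y_1=a_1y_2+\dots+a_{n-1}y_n+a_n$, and let $\MM$ be nondegenerate in $\LL$. Then
\[
\om(\MM)=\om(\LL)=\inf_\MM\om=\inf_\LL\om=\max\big(n,\tfrac ns\sigma(\va)\big).
\]
Here $s-1$ of the numbers $a_1,\dots,a_{n-1}$ are nonzero, and $\sigma(\va)$ is the supremum of those $v$ for which $\dist(q\va,\Z^n)<q^{-v}$ for infinitely many $q\in\N$.
\end{theorem}

This describes the smallest value of $\om$ on $\MM$. Our aim is to describe the larger values too, in every codimension and for systems of forms. For an affine subspace $\LL=\vc_0+\R\vc_1+\dots+\R\vc_r$ of $\R^n$, set
\[
D_\LL(\q)=\min\Big(1,\ \max\big(\dist(\langle\q,\vc_0\rangle,\Z),|\langle\q,\vc_1\rangle|,\dots,|\langle\q,\vc_r\rangle|\big)\Big).
\]
For affine subspaces $\LL_1,\dots,\LL_m$ define
\[
\kappa(\LL_1,\dots,\LL_m)=\sup\Big\{v\ge0\ \Big|\ \prod_iD_{\LL_i}(\q)\le\Pi_+(\q)^{-v/n}\text{ for infinitely many }\q\Big\}.
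\]
This does not depend on the parameterizations. For the hyperplane above, $\q\ne0$ and $D_\LL(\q)<1$ force $\Pi_+(\q)\asymp|q_1|^s$, so that $\kappa(\LL)=\frac ns\sigma(\va)$.

\begin{theorem}\label{thm:main}
Let $\LL$ be any affine subspace of $\R^n$, and let $\MM$ be nondegenerate in $\LL$, of dimension $d\ge1$. Then
\[
\om(\MM)=\om(\LL)=\min_\MM\om=\min_\LL\om=\max\big(n,\kappa(\LL)\big).
\]
If $\MM$ is everywhere nondegenerate in $\LL$, then for every real $v>\om(\LL)$,
\begin{equation}\label{eq:spectrum}
\dim\{Y\in\MM\mid\om(Y)=v\}=\dim(\MM\cap W_v^\times)=d-1+\frac{2n}{n+v}.
\end{equation}
\end{theorem}

Here $\dim$ is Hausdorff dimension. Thus $\MM\subset W^\times_v$ for $v\le\om(\LL)$, and beyond this threshold the codimension of $\MM\cap W^\times_v$ in $\MM$ depends on neither $\LL$ nor $\MM$. Theorem \ref{thm:main} is the case $m=1$ of the next result, which also gives Hausdorff measures $\HH^s$.

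\begin{theorem}\label{thm:product}
For $1\le i\le m$ let $\MM_i$ be nondegenerate in an affine subspace $\LL_i\subset\R^n$. View $\MM=\prod_i\MM_i$ and $\LL=\prod_i\LL_i$ as subsets of $M_{m,n}$. Suppose that $d=\dim\MM\ge1$, and put $v_0=\max\big(n,\kappa(\LL_1,\dots,\LL_m)\big)$.
\begin{enumerate}
\item[(i)] We have $\om(\MM)=\om(\LL)=\min_\MM\om=\min_\LL\om=v_0$.
\end{enumerate}
Suppose further that each $\MM_i$ is everywhere nondegenerate in $\LL_i$, and let $v_0<v<\infty$.
\begin{enumerate}
\item[(ii)] We have
\[
\frac{2n}{n+v}\le\dim(\MM\cap W^\times_v)-(d-1)\le\max\Big(\frac{2n}{n+v},\frac n{n+v-v_0}\Big).
\]
\item[(iii)] If the $\LL_i$ have the same linear part, then \eqref{eq:spectrum} holds. Moreover, with $\delta=2n/(n+v)$, every nonincreasing $\psi$ satisfies
\[
\HH^{d-1+\delta}\big(\MM\cap W^\times(\psi)\big)=
\begin{cases}0&\text{if }\sum_k k^{1-\delta}\psi(k)^\delta<\infty,\\
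\infty&\text{if }\sum_k k^{1-\delta}\psi(k)^\delta=\infty.\end{cases}
\]
\end{enumerate}
\end{theorem}

The bounds in (ii) agree for $v\ge2v_0-n$, hence for all $v$ if $v_0=n$. In \S\ref{sec:cases} we give an example where the upper bound is attained for every $v$, so the hypothesis of (iii) cannot be dropped. The measure law fails for each $v\in(n,v_0)$: take $\psi(k)=k^{-v'/n}$ with $v<v'<v_0$.

When the rows depend on each other, the affine span should be taken in Pl\"ucker coordinates. Let $\Phi(Y)$ be the vector of all minors of $Y$ of positive order. For $m=1$ or $n=1$ this is the identity map.

\begin{theorem}\label{thm:matrix}
Let $\MM$ be a submanifold of $M_{m,n}$ such that $\Phi(\MM)$ is nondegenerate in an affine subspace $\cA$. Then for almost every $Y\in\MM$,
\[
\om(Y)=\inf\{\om(Y')\mid\Phi(Y')\in\cA\}.
\]
\end{theorem}

In particular, $\om$ is almost everywhere equal to its minimum on every connected analytic manifold of matrices. In this generality the dimension of $\MM\cap W_v^\times$ is not determined by $\cA$ and $\dim\MM$; see \S\ref{sec:cases}.

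For the ordinary exponent, Theorem \ref{thm:matrix} is due to Aka, Breuillard, Rosenzweig and de Saxc\'e \cite{ABRS} and to Das, Fishman, Simmons and Urba\'nski \cite{DFSU}, following Kleinbock \cite{K3}. The paper \cite{DFSU} also covers the case where the infimum above equals $n$, and notes that the general multiplicative statement appears difficult for lack of a dynamical interpretation of $\om$. Breuillard and de Saxc\'e \cite{BS} computed $\om(\MM)$ when the Zariski closure of $\MM$ is defined over $\overline{\mathbb Q}$. Huang \cite{Hu} characterized extremal affine subspaces by one exponent of the parameterizing matrix, of which $\kappa$ is a multiplicative counterpart. Multiplicative convergence theorems for Lebesgue measure on manifolds appear in \cite{BDY,CSTY}.

Hausdorff dimension and measure in the whole space are treated in \cite{BD,HS,He}. Beresnevich and Velani \cite{BV2} dealt with curves in $M_{2,1}$. Our lower bounds use the slicing idea found there, and Lemma \ref{lem:dominant} adapts the coverings of \cite{BV2,HS}. On the curve $(x,\dots,x^n)$, the dimension problem for the ordinary exponent was solved by Bernik \cite{Be}, and the multiplicative one goes back to Yu \cite{Y}.

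Sections \ref{sec:dyn} and \ref{sec:qnd} prepare for Theorem \ref{thm:matrix}. Theorem \ref{thm:product} is independent of them and rests on the covering estimate of \S\ref{sec:cover}. Euclidean spaces and their exterior powers carry the maximum norm, and $\lambda$ denotes Lebesgue measure.

\section{Dynamics}\label{sec:dyn}

For $\va\in\R^m$ and $\vb\in\R^n$ with positive entries, put $|\va|=\sum a_i$, $|\vb|=\sum b_j$, and
\[
g^{\va,\vb}_t=\diag(e^{a_1t},\dots,e^{a_mt},e^{-b_1t},\dots,e^{-b_nt}),\qquad
u_Y=\begin{pmatrix}I_m&Y\\0&I_n\end{pmatrix}.
\]
We do not normalize the determinant. Let $W(\va,\vb)$ be the set of $Y$ such that, for infinitely many $t\in\N$, the lattice $g_t^{\va,\vb}u_Y\Z^{m+n}$ has a nonzero vector of norm at most $1$. Such a vector is a nonzero integer solution of
\begin{equation}\label{eq:box}
|\langle\q,\y_i\rangle+p_i|\le e^{-a_it},\qquad|q_j|\le e^{b_jt}.
\end{equation}
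Countably many of these flows determine $\om$. The use of Dirichlet's theorem in the next proof follows a device from \cite{KMW}.

\begin{lem}\label{lem:weights}
For every $Y$ we have $\om(Y)=\sup\{n|\va|/|\vb|\mid Y\in W(\va,\vb)\}$. The supremum may be restricted to rational $\va,\vb$.
\end{lem}

\begin{proof}
A nonzero solution of \eqref{eq:box} has $\q\neq0$, and
\[
\prod_i|\langle\q,\y_i\rangle+p_i|\le e^{-|\va|t}\le\Pi_+(\q)^{-|\va|/|\vb|}.
\]
If one $\q$ serves for infinitely many $t$, then $Y\q\in\Z^m$ and $\om(Y)=\infty$. So in all cases $Y\in W(\va,\vb)$ implies $\om(Y)\ge n|\va|/|\vb|$.

Conversely, let $0<w<\om(Y)/n$. Take an infinite sequence of solutions of \eqref{eq:def} with $\psi(k)=k^{-w}$, all factors at most $1$, and $\tau=\log\Pi_+(\q)\to\infty$. For each solution choose $\alpha_i,\beta_j\ge0$ with
\[
|\langle\q,\y_i\rangle+p_i|\le e^{-\alpha_i\tau},\quad|q_j|_+=e^{\beta_j\tau},\quad\sum\alpha_i=w,\quad\sum\beta_j=1.
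\]
Along a subsequence $\alpha_i\to\alpha_i^*$ and $\beta_j\to\beta_j^*$. Fix $\eta>0$ and put $t=\lceil\tau\rceil$. Dirichlet's theorem gives an integer $1\le k\le e^{m\eta t}$ with $\dist(k\langle\q,\y_i\rangle,\Z)\le e^{-\eta t}$ for all $i$. Far enough along the subsequence, $k\q$ then solves \eqref{eq:box} with
\[
a_i=\max\big(\eta,\alpha_i^*-(m+1)\eta\big),\qquad b_j=\beta^*_j+(m+1)\eta.
\]
Here $|\va|/|\vb|\to w$ as $\eta\to0$. Finally, $\va$ may be decreased and $\vb$ increased to nearby rational vectors.
\end{proof}

\section{Quantitative Nondivergence}\label{sec:qnd}

A function $F$ is \emph{$(C,\alpha)$-good} on $U\subset\R^d$ if
\[
\lambda\big(\{x\in B\mid|F(x)|<\epsilon\sup\nolimits_B|F|\}\big)\le C\epsilon^\alpha\lambda(B)
\]
for all balls $B\subset U$ and all $\epsilon>0$. The maximum of the absolute values of finitely many such functions is again $(C,\alpha)$-good. If a map is nondegenerate in an affine subspace at $x_0$, then all affine functions of it are $(C,\alpha)$-good on a common neighborhood of $x_0$, with common $C$ and $\alpha$ \cite[\S3]{K1}.

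For a discrete subgroup $\Gamma$, let $\|\Gamma\|$ be the norm of the exterior product of a basis.

\begin{lem}[{\cite[Theorem 5.2]{KM}}]\label{lem:KM}
Let $B\subset\R^d$ be a ball, $0<\rho\le1/k$, and $h\colon3^kB\to\GL_k(\R)$ continuous. Suppose that for every nonzero subgroup $\Gamma\subset\Z^k$, the function $\|h(\cdot)\Gamma\|$ is $(C,\alpha)$-good on $3^kB$ and has supremum at least $\rho$ on $B$. Then for $0<\epsilon\le\rho$, the set of $x\in B$ for which $h(x)\Z^k$ has a nonzero vector shorter than $\epsilon$ has measure $\ll_{d,k}C(\epsilon/\rho)^\alpha\lambda(B)$.
\end{lem}

As in \cite{K3}, we use a single matrix to verify the lower bound.

\begin{prop}\label{prop:qnd}
Let $\f$ be a map into $M_{m,n}$ with $\Phi\circ\f$ nondegenerate in $\cA$ at $x_0$. There is a ball $B$ about $x_0$ such that, whenever $\Phi(Y_0)\in\cA$, we have $\om(\f(x))\le\om(Y_0)$ for almost every $x\in B$.
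\end{prop}

\begin{proof}
Choose $B$ so that affine functions of $\Phi\circ\f$ are $(C,\alpha)$-good on $3^{m+n}B$. By Lemma \ref{lem:weights}, it suffices to show that $B\cap\f^{-1}(W(\va,\vb))$ is null whenever $n|\va|/|\vb|>\om(Y_0)$.

Put $a_i'=a_i-\eta$ and $b'_j=b_j+\eta$, with $\eta>0$ so small that all $a_i'>0$ and $n|\va'|/|\vb'|>\om(Y_0)$. Write $g_t=g_t^{\va',\vb'}$. Since $Y_0\notin W(\va',\vb')$, Minkowski's theorem gives $\|g_tu_{Y_0}\Gamma\|\gg1$ for all large $t\in\N$ and all nonzero $\Gamma\subset\Z^{m+n}$.

The action of $u_Y$ on each exterior power is an affine function of $\Phi(Y)$. By nondegeneracy, $\Phi(Y_0)$ is an affine combination of finitely many points of $\Phi(\f(B))$. Therefore $\sup_{x\in B}\|g_tu_{\f(x)}\Gamma\|\gg1$, uniformly in $\Gamma$ and large $t$.

By Lemma \ref{lem:KM}, the lattice $g_tu_{\f(x)}\Z^{m+n}$ has a nonzero vector of norm at most $e^{-\eta t}$ only on a subset of $B$ of measure $\ll e^{-\alpha\eta t}$. If $\f(x)\in W(\va,\vb)$, this happens for infinitely many $t$. The Borel--Cantelli lemma finishes the proof.
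\end{proof}

\section{Lattice Points and Coverings}\label{sec:cover}

For a symmetric convex body $K\subset\R^N$ write $\NN(K)=\#(K\cap\Z^N)$. We use the standard bound
\begin{equation}\label{eq:dilate}
\NN(RK)\le(2R+1)^N\NN(K)\qquad(R\ge1).
\end{equation}
To see it, take a maximal subset of $RK\cap\Z^N$ with no nonzero difference in $K$. The translates of $K/2$ by its points are disjoint and lie in $(R+\frac12)K$, so it has at most $(2R+1)^N$ points. The translates of $K\cap\Z^N$ by its points cover $RK\cap\Z^N$.

\begin{lem}\label{lem:count}
Let $u>\kappa(\LL_1,\dots,\LL_m)/n$. Then
\begin{equation}\label{eq:lowerD}
\prod_iD_{\LL_i}(\q)\gg\Pi_+(\q)^{-u}\qquad(\q\ne0).
\end{equation}
Let $Q_j\ge1$ and $0<D_i\le1$, and put $\Pi=\prod Q_j$, $D=\prod D_i$. The number of $\q\in\Z^n$ with $|q_j|\le Q_j$ and $D_{\LL_i}(\q)\le D_i$ for all $i,j$ is $\ll1+\Pi D^{1/u}$.
\end{lem}

\begin{proof}
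The product in \eqref{eq:lowerD} never vanishes, since otherwise the multiples of $\q$ would give $\kappa=\infty$. So \eqref{eq:lowerD} follows from the definition of $\kappa$.

Each $D_{\LL_i}$ is even and subadditive. Hence two distinct vectors being counted satisfy $\Pi_+(\q-\q')\ge P:=cD^{-1/u}$, for a constant $c>0$. If $P\le2$, the trivial bound $3^n\Pi$ suffices. Otherwise choose $1\le Q_j'\le Q_j$ with $\prod Q'_j=\min(P/2,\Pi)$. A box with sides $Q_j'$ contains at most one of our vectors, and $3^n\Pi/\prod Q_j'$ such boxes suffice to contain them all.
\end{proof}

For the rest of this section let $X_i=[0,1)^{d_i}$, $X=\prod_{i=1}^mX_i$ and $d=\sum d_i\ge1$. Fix spaces $V_i$ of smooth functions on $X_i$ satisfying
\begin{equation}\label{eq:jets}
\max_{|\alpha|\le n+1}\sup_{X_i}|\partial^\alpha F|\ll\max_{|\alpha|\le n}|\partial^\alpha F(y)|\qquad(F\in V_i,\ y\in X_i).
\end{equation}
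A \emph{profile} is a function
\begin{equation}\label{eq:profile}
\rho(r)=\theta\prod_{k=1}^n\max(1,r/r_k),\qquad0<r\le1,
\end{equation}
where $\theta>0$ and $0<r_1\le\dots\le r_n\le1$. We call the $r_k$ its \emph{radii}. We say that $F\in V_i$ \emph{has profile $\rho$ at $y$} if
\begin{equation}\label{eq:has}
\tfrac12\rho(r)\le\max\Big(\theta,\max_{|\alpha|\le n}|\partial^\alpha F(y)|r^{|\alpha|}\Big)\le\rho(r)\qquad(0<r\le1).
\end{equation}

Given an integer $b\ge3$, a \emph{cube of level $j$} is a half-open $b$-adic cube of side $b^{-j}$. Its \emph{children} are its subcubes of level $j+1$. Implied constants are independent of $b$ unless a subscript says otherwise.

\begin{lem}\label{lem:taylor}
Suppose that $F\in V_i$ has profile $\rho$ at $y$.
\begin{enumerate}
\item[(i)] If $\|x-y\|\le r\le1$, then $|F(x)|\ll\rho(r)$.
\item[(ii)] Let $r=b^{-j}$ with $j\ge n$, and suppose that $\rho$ is a monomial of degree $k\ge1$ on $[r/b,b^nr]$. Let $B$ be the cube of level $j$ containing $y$. Then $\{x\mid|F(x)|\le C\rho(r/b)\}$ meets $O_C(b^{d_i-1})$ children of $B$.
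\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:jets}, the Taylor expansion of order $n$ at $y$ has remainder $\ll\rho(1)r^{n+1}\le r\rho(r)$ when $\|x-y\|\le r$. This gives (i).

In (ii), for $k<|\alpha|\le n$ we have
\[
|\partial^\alpha F(y)|r^{|\alpha|}\le b^{-n|\alpha|}\rho(b^nr)\le b^{-n}\rho(r).
\]
Also $r\le b^{-n}$ and $\theta\le\rho(r)/b$. So the Taylor polynomial $P$ of order $k$ satisfies $|F-P|\ll b^{-n}\rho(r)$ on $B$, and \eqref{eq:has} gives $\sup_B|P|\gg\rho(r)$. Within $B$, our set therefore lies in
\[
S=\{x\in B\mid|P(x)|\le\epsilon\},\quad\text{where }\epsilon\ll_Cb^{-k}\sup\nolimits_B|P|.
\]
We use two facts about nonzero polynomials of degree at most $k$ on a unit cube.
\begin{itemize}
\item The set where $|P|\le t\sup|P|$ has measure $O(t^{1/k})$ \cite{BG}.
\item The $t$-neighborhood of the zero set meets the cube in measure $O(t)$ \cite{W}.
\end{itemize}
The constants depend only on $k$ and the dimension. By the first fact, $O_C(b^{d_i-1})$ children lie inside $S$. If another child meets $S$, then $P$ is nonconstant and the child meets $\{P=\pm\epsilon\}$. By the second fact there are $O(b^{d_i-1})$ such children.
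\end{proof}

We write $\HH^s_\infty$ for Hausdorff content, which has the same null sets as $\HH^s$. The next proposition is our main tool. It exploits the following alternative at each scale. Either the values of the functions at a point are independent enough to generate many lattice points, or the point is confined to few children.

\begin{prop}\label{prop:cover}
Let $0<\delta<1$ and $\eta>0$, and let $T$ be large in terms of $\delta,\eta,n,N$ and the $V_i$. Let $z\mapsto F_{i,z}$ be linear maps $\R^N\to V_i$, let $K\subset\R^N$ be a symmetric convex body, and let $\rho_i$ be profiles with radii $r_{i,k}\ge1/T$. Put
\begin{equation}\label{eq:Xi}
\Lambda=\prod_{k=1}^n\max_ir_{i,k}^{-1},\qquad\Xi=\NN(K)\,\Lambda^{1-\delta}\prod_{i,k}r_{i,k}.
\end{equation}
Let $E$ be the set of $x=(x_1,\dots,x_m)\in X$ for which there is $z\in K\cap\Z^N$ such that $F_{i,z}$ has profile $\rho_i$ at $x_i$ for every $i$. If $\Xi\le T^{-\eta}$, then
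\[
\HH_\infty^{d-1+\delta}(E)\le T^{-\eta/(4n)}.
\]
\end{prop}

\begin{proof}
For each $x\in E$ fix such a vector $z_x$. The base $b$ will be chosen at the end, independently of $T$. Put $H=\lceil\log_bT\rceil$, $\chi(t)=\min(1,\max(0,t))$, and
\begin{align*}
k_i(j)&=\log_b\frac{\rho_i(b^{-j})}{\rho_i(b^{-j-1})}=\sum_{k=1}^n\chi\big(\log_br_{i,k}^{-1}-j\big),\\
\bar k(j)&=\sum_{k=1}^n\chi\big(\log_b\max_ir_{i,k}^{-1}-j\big).
\end{align*}
Then $k_i\le\bar k\le n$, the sequence $\bar k$ is nonincreasing, $\bar k(H)=0$, and
\begin{equation}\label{eq:sums}
\sum_{j=0}^{H-1}\sum_ik_i(j)=\log_b\prod_{i,k}r_{i,k}^{-1},\qquad\sum_{j=0}^{H-1}\bar k(j)=\log_b\Lambda.
\end{equation}
Call an integer $j\in[n,H)$ \emph{regular} if no $r_{i,k}$ lies in $(b^{-j-1},b^{n-j})$. All but $O(1)$ integers in $[0,H)$ are regular. On a run of consecutive regular integers, each $k_i$ is a constant integer.

\smallskip
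\emph{Step 1: counting cubes.} Let $j$ be regular, let $B\subset X$ be a cube of level $j$, and let $x\in E\cap B$. Put $I_j=\{i\mid k_i(j)>0\}$, and form the finite matrix
\begin{equation}\label{eq:matrix}
\Big(\frac{F_{i,z}(x_i)}{\rho_i(b^{-j-1})}\Big),\qquad i\in I_j,\quad z\in\{z_y\mid y\in E\cap B\}.
\end{equation}
Among its minors of all orders choose one of largest absolute value, counting the empty minor as $1$. Let $S_j(x)\subset I_j$ be its set of rows. Every column $\xi$ of \eqref{eq:matrix} satisfies
\begin{equation}\label{eq:cramer}
|\xi_i|\le1+\sum_{s\in S_j(x)}|\xi_s|\qquad(i\in I_j\setminus S_j(x)).
\end{equation}
Indeed, border the chosen minor by row $i$ and column $\xi$, expand along that column, and use maximality.

Put $c_j(x)=\#(I_j\setminus S_j(x))$ for regular $j$, and $c_j(x)=0$ otherwise. We claim that there is $A\ge1$, independent of $b$, with the following property. For each $c$, at most $Ab^{d-c}$ children of a cube $B$ of level $j$ contain a point $x\in E$ with $c_j(x)=c$.

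This is trivial unless $j$ is regular. In that case fix $S\subset I_j$, and for each $s\in S$ fix a cube of level $j+1$ in $X_s$. Consider the points $x\in E\cap B$ with $S_j(x)=S$ whose components $x_s$ lie in these cubes. If there are any, fix one of them, $y$. For each such $x$, Lemma \ref{lem:taylor}(i) gives $|F_{s,z_y}(x_s)|\ll\rho_s(b^{-j-1})$ for $s\in S$. Then \eqref{eq:cramer} gives
\[
|F_{i,z_y}(x_i)|\ll\rho_i(b^{-j-1})\qquad(i\in I_j\setminus S).
\]
By Lemma \ref{lem:taylor}(ii), each of these $x_i$ is confined to $O(b^{d_i-1})$ cubes of level $j+1$. Every other component has at most $b^{d_i}$ choices. Summing over $S$ proves the claim.

By induction on $J$, for any prescribed $c_0,\dots,c_{J-1}$ there are at most
\begin{equation}\label{eq:cubes}
A^Jb^{dJ-(c_0+\dots+c_{J-1})}
\end{equation}
cubes of level $J$ containing a point $x\in E$ with $c_j(x)=c_j$ for all $j<J$.

\smallskip
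\emph{Step 2: counting lattice points.} Fix $x\in E$, and put $\sigma_j=\sum_{s\in S_j(x)}k_s(j)$ for regular $j$. We show that
\begin{equation}\label{eq:entropy}
\sum_{j\text{ regular}}\sigma_j\le\log_b\NN(K)+O_b(\sqrt H).
\end{equation}
Let $h=\lceil\sqrt H\rceil$ and $R=b^{nh}$, and define
\[
K_j=\{z\in K\mid|F_{i,z}(x_i)|\le\rho_i(b^{-j})\text{ for all }i\},\qquad\NN_j=\NN(RK_j).
\]
The bodies $K_j$ decrease with $j$. Let $[j^-,j^+)$ be a maximal run of regular integers. We first prove that
\begin{equation}\label{eq:step}
\NN_j\gg_bb^{(j'-j)\sigma_j}\NN_{j'}\qquad(j^-\le j<j'\le j^+,\ j'-j\le h).
\end{equation}
Write $S=S_j(x)$ and $e=\#S$. We may assume $e\ge1$. Let $z_1,\dots,z_e$ index the columns of the chosen minor. By Lemma \ref{lem:taylor}(i) they lie in $O(1)K_j$. The linear map
\[
\pi(z)=\big(F_{s,z}(x_s)/\rho_s(b^{-j})\big)_{s\in S}
\]
sends them to vectors of norm $O(1)$. The determinant of these vectors has absolute value at least $b^{-mn}$, because the chosen minor has absolute value at least $1$. Hence the set
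\[
Z=\{t_1z_1+\dots+t_ez_e\mid t_a\in\Z,\ 0\le t_a<R\}
\]
has $R^e$ elements, and their images under $\pi$ are at mutual distances $\gg_b1$.

Consider the sums $z+z'$ with $z\in Z$ and $z'\in RK_{j'}\cap\Z^N$. They lie in $O(R)K_j$. If the sum is given, then $\pi(z)$ lies in a fixed box with sides $2Rb^{-(j'-j)k_s(j)}\ge2$. So each sum has $\ll_bR^eb^{-(j'-j)\sigma_j}$ representations. There are $R^e\NN_{j'}$ pairs $(z,z')$, and \eqref{eq:step} follows from \eqref{eq:dilate}.

Now start from $j_0=j^+$. As long as $j_t>j^-$, let $j_{t+1}$ be the smallest integer at which $\sigma$ attains its maximum over $[\max(j^-,j_t-h),j_t)$. By \eqref{eq:step},
\begin{equation}\label{eq:telescope}
\sum_{j_{t+1}\le j<j_t}\sigma_j\le\log_b(\NN_{j_{t+1}}/\NN_{j_t})+O_b(1).
\end{equation}
If $j_{t+2}\ge j_t-h$, then $j_{t+2}$ was a candidate when $j_{t+1}$ was chosen, so $\sigma_{j_{t+2}}<\sigma_{j_{t+1}}$. As $\sigma$ takes values in $\{0,\dots,mn\}$, this cannot occur $mn+1$ times in succession. The process thus reaches $j^-$ in $O(\sqrt H)$ steps.

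Add \eqref{eq:telescope} over all steps of all the $O(1)$ runs. Since $\NN_j$ is nonincreasing and at least $1$, the left side of \eqref{eq:entropy} is at most $\log_b\NN_0+O_b(\sqrt H)$. By \eqref{eq:dilate}, $\log_b\NN_0\le\log_b\NN(K)+O(h)$. This proves \eqref{eq:entropy}.

\smallskip
\emph{Step 3: choosing a scale.} For regular $j$ we have $\sum_ik_i(j)\le\sigma_j+c_j(x)\bar k(j)$. Together with \eqref{eq:sums} and \eqref{eq:entropy}, this gives
\[
\sum_{j=0}^{H-1}\big(c_j(x)-1+\delta\big)\bar k(j)\ge-\log_b\Xi-O_b(\sqrt H)\ge\frac{\eta H}2
\]
for $T$ large in terms of $b$. The sequence $\bar k$ decreases from at most $n$ to $\bar k(H)=0$. So partial summation yields $J=J(x)\in[1,H]$ with
\[
\sum_{j<J}\big(c_j(x)-1+\delta\big)\ge\frac{\eta H}{2n}.
\]
Cover each $x\in E$ by its cube of level $J(x)$. For each $J$ there are at most $(m+1)^J$ sequences $(c_j)_{j<J}$, so \eqref{eq:cubes} gives
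\[
\HH_\infty^{d-1+\delta}(E)\le H\big((m+1)A\big)^Hb^{-\eta H/(2n)}.
\]
It remains to choose $b$ with $b^{\eta/(4n)}\ge2(m+1)A$.
\end{proof}

\section{Proof of Main Theorems}

\begin{proof}[Proof of Theorem \ref{thm:matrix}]
Since $\Phi(\MM)\subset\cA$, the infimum is a lower bound for $\om$ on $\MM$. For the opposite inequality, cover almost all of $\MM$ by the images of countably many balls from Proposition \ref{prop:qnd}. Apply that proposition to a sequence of matrices $Y_0$ whose exponents tend to the infimum.
\end{proof}

We turn to Theorem \ref{thm:product}. Until the final proof, assume that $v_0<\infty$ and that each $\MM_i$ is everywhere nondegenerate in $\LL_i$.

Let $\f_i=(f_{i,1},\dots,f_{i,n})$ be a local parameterization of $\MM_i$ in $d_i$ variables. For $z=(\q,\p)\in\R^{n+m}$ put
\[
F_{i,z}=\langle\q,\f_i\rangle+p_i,
\]
and let $V_i$ be the space of these functions. By nondegeneracy, $F_{i,z}$ has zero Taylor series at a point only if $\langle\q,\cdot\rangle+p_i$ vanishes on $\LL_i$. In particular, if $\LL_i=\vc_0+\sum\R\vc_l$, then
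\[
\|F_{i,z}\|=\max\big(|\langle\q,\vc_0\rangle+p_i|,|\langle\q,\vc_1\rangle|,\dots,|\langle\q,\vc_r\rangle|\big)
\]
is a well-defined norm on $V_i$.

We first discard a small set. For $J\subset\{1,\dots,n\}$ let $V_{i,J}$ be spanned by $1$ and the $f_{i,j}$ with $j\in J$. Let $\Sigma_i$ be the closed set of points at which, for some $J$, a nonzero element of $V_{i,J}$ vanishes together with all its derivatives of order at most $\#J$.

A generalized Wronskian of $G_1,\dots,G_l$ is a determinant $\det(\partial^{\alpha_a}G_{a'})$ with $|\alpha_a|<a$ for $1\le a\le l$. Linearly independent real formal power series have a nonzero generalized Wronskian \cite[Theorem 3]{BoD}. At a point of $\Sigma_i$, all generalized Wronskians of a fixed basis of the relevant $V_{i,J}$ vanish, and by this theorem one of them vanishes only to finite order. At a zero of finite order of a smooth function, some derivative vanishes and has nonzero gradient. Hence $\Sigma_i$ lies in a countable union of hypersurfaces. (It is empty if $d_i=0$.)

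The points with $x_i\in\Sigma_i$ for some $i$ thus form a set of dimension at most $d-1$. For upper bounds we may therefore work on a product $X$ of small cubes $X_i$ whose closures avoid $\Sigma_i$, rescaled to $[0,1)^{d_i}$. By compactness,
\begin{equation}\label{eq:wronski}
\|G\|\ll\max_{|\alpha|\le\#J}|\partial^\alpha G(x_i)|\qquad(G\in V_{i,J},\ x_i\in X_i).
\end{equation}
Taking $J=\{1,\dots,n\}$ gives \eqref{eq:jets}. Taking $J=\{j\}$ shows that a nonconstant $f_{i,j}$ has no critical point. After shrinking the cubes, each nonconstant $f_{i,j}$ has a first partial derivative bounded away from zero on $X_i$.

Let $I$ be the set of $j$ such that $f_{i,j}$ is nonconstant for some $i$. Call a number \emph{dyadic} if it is an integral power of $2$. Given $\q\in\Z^n$, let $Q_j$ be the least dyadic number with $Q_j\ge|q_j|_+$, and put $\Pi=\prod_jQ_j\asymp\Pi_+(\q)$. Let $Q_{(k)}$ be the $k$th largest of the $Q_j$ with $j\in I$, and let $Q_{(k)}=1$ for $k>\#I$.

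Take for $J$ the indices of the $k-1$ largest of these $Q_j$, or $J=I$ if there are fewer. Then $F_{i,z}$ is within $O(Q_{(k)})$ of $V_{i,J}$, and \eqref{eq:wronski} gives
\begin{equation}\label{eq:multiple}
\|F_{i,z}\|\ll\max_{|\alpha|<k}|\partial^\alpha F_{i,z}(x_i)|+Q_{(k)}\qquad(1\le k\le n).
\end{equation}
So an approximate zero of order $k$ requires $k$ large coefficients.

We will also use the following rounding observation.
\begin{itemize}
\item[($*$)] Suppose that $0\le e_i\le\Theta_i$ with $\Theta_i$ dyadic, and that $\prod e_i\le\epsilon\le\prod\Theta_i$ with $\epsilon>0$. Then there are dyadic $\theta_i\in[e_i,\Theta_i]$ with $\epsilon\le\prod\theta_i\le2^m\epsilon$.
\end{itemize}
Indeed, start from $\theta_i=\Theta_i$. While the product exceeds $2^m\epsilon$, some $\theta_i$ exceeds $2e_i$ and can be halved.

Fix $v_0/n<u<w$. A \emph{solution at $x\in X$} is a vector $z=(\q,\p)\in\Z^{n+m}$ with $\q\neq0$ and
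\begin{equation}\label{eq:solution}
\max_i|F_{i,z}(x_i)|\le1,\qquad\prod_i|F_{i,z}(x_i)|\le\Pi_+(\q)^{-w}.
\end{equation}
Call $\q$ \emph{unbalanced} if $Q_{(1)}>\Pi^{2/3}$, and \emph{balanced} otherwise.

\begin{lem}\label{lem:main}
The following subsets of $X$ are $\HH^{d-1+\delta}$-null.
\begin{enumerate}
\item[(i)] The set of points with infinitely many solutions, provided that
\[
\max\Big(\frac2{w+1},\frac1{w-u+1}\Big)<\delta<1.
\]
\item[(ii)] The set of points with infinitely many balanced solutions, provided that the $\LL_i$ have the same linear part and $\delta=2/(w+1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z$ be a solution at $x$ with $\Pi$ large. Let $\Delta_i$ be the least dyadic number with $\Delta_i\ge\|F_{i,z}\|$, and put $D=\prod_i\min(1,\Delta_i)$. By \eqref{eq:lowerD}, and by \eqref{eq:multiple} with $k=1$,
\begin{equation}\label{eq:ranges}
\Pi^{-u}\ll D\le1,\qquad\Pi^{-u}\ll\Delta_i\ll\Pi.
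\end{equation}
For a suitable dyadic constant $C_0\ge1$, observation ($*$) gives dyadic $\theta_i$ with
\[
|F_{i,z}(x_i)|\le\theta_i\le C_0\min(1,\Delta_i),\qquad\prod_i\theta_i\asymp\Pi^{-w}.
\]
For $0\le k\le n$ let $a_{i,k}$ be the least dyadic number that is at least $\theta_i$ and at least $\max_{|\alpha|=k}|\partial^\alpha F_{i,z}(x_i)|$. Put $\rho_i(r)=\max_ka_{i,k}r^k$.

As a function of $\log r$, $\log\rho_i$ is convex and piecewise linear with slopes in $\{0,\dots,n\}$. So on $(0,1]$ the function $\rho_i$ has the form \eqref{eq:profile} with $\theta=\theta_i$. By construction $F_{i,z}$ has profile $\rho_i$ at $x_i$. We have $\rho_i(1)\asymp\Delta_i$, and the radii satisfy
\begin{equation}\label{eq:radii}
\prod_kr_{i,k}=\theta_i/\rho_i(1)\gg\Pi^{-w-1}.
\end{equation}

Call the collection of all $Q_j,\Delta_i,a_{i,k}$ the \emph{type} of the solution. For a given $\Pi$ there are $(\log\Pi)^{O(1)}$ types. The points having a solution of a given type lie in the set $E$ of Proposition \ref{prop:cover}, with $T=\Pi^{w+2}$ and
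\[
K=\{z\in\R^{n+m}\mid|q_j|\le Q_j,\ \|F_{i,z}\|\le\Delta_i\text{ for all }i,j\}.
\]
It suffices to prove that $\Xi\ll\Pi^{-\epsilon}$, for a fixed $\epsilon>0$ and all relevant types that occur. Indeed, the contents of the sets $E$ are then summable over types and dyadic $\Pi$, so the points lying in infinitely many of them form a null set.

Lemma \ref{lem:count} and \eqref{eq:ranges} bound the number of $\q$ occurring in $K\cap\Z^{n+m}$ by $O(\Pi D^{1/u})$. For each $\q$ there are $O(\max(1,\Delta_i))$ choices of $p_i$. With \eqref{eq:radii} this gives
\begin{equation}\label{eq:first}
\NN(K)\prod_{i,k}r_{i,k}\ll\Pi^{1-w}D^{1/u-1}.
\end{equation}

To bound $\Lambda$, let $s_i$ be the largest $r\in(0,1]$ with $\rho_i(r)\le C_0$. Put
\[
t_{i,k}=\max(s_i,r_{i,k}),\qquad\Gamma=\prod_k\max_it_{i,k}^{-1}.
\]
We have $r_{i,k}^{-1}=t_{i,k}^{-1}\max(1,s_i/r_{i,k})$ and $\rho_i(s_i)\ll\min(1,\Delta_i)$. Hence
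\[
\Lambda\le\Gamma\prod_i\frac{\rho_i(s_i)}{\theta_i}\ll\Gamma D\,\Pi^w.
\]
Combining this with \eqref{eq:first} and \eqref{eq:ranges}, we obtain
\begin{equation}\label{eq:Xibound}
\Xi\ll\Pi^{1-w\delta}D^{1/u-\delta}\,\Gamma^{1-\delta}\ll\max\big(\Pi^{1-w\delta},\Pi^{-(w-u)\delta}\big)\,\Gamma^{1-\delta}.
\end{equation}

We now estimate $\Gamma$. Suppose that $t=t_{i,k}<1$. Then $s_i<1$, so $\rho_i(t)\ge\rho_i(s_i)=C_0$. Since $t\ge r_{i,k}$, we also have $\rho_i(t)\le t^k\rho_i(1)$. Consequently
\begin{equation}\label{eq:t}
t^{-k}\ll\Delta_i,\qquad\max_{|\alpha|<k}|\partial^\alpha F_{i,z}(x_i)|\le t^{1-k}\rho_i(t)\ll t\Delta_i.
\end{equation}
Now \eqref{eq:multiple} gives $\Delta_i\ll t\Delta_i+Q_{(k)}$, so either $t\gg1$ or $\Delta_i\ll Q_{(k)}$. In all cases $t_{i,k}^{-k}\ll Q_{(k)}$. Therefore
\begin{equation}\label{eq:Gamma}
\Gamma\ll\prod_kQ_{(k)}^{1/k}\le(Q_{(1)}\Pi)^{1/2}\le\Pi.
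\end{equation}

For (i), \eqref{eq:Xibound} and \eqref{eq:Gamma} give $\Xi\ll\max(\Pi^{2-(w+1)\delta},\Pi^{1-(w-u+1)\delta})$. Both exponents are negative.

For (ii), note that $1-w\delta=\delta-1$. Suppose first that some $\Delta_i<1$. Then $\langle\q,\cdot\rangle$ has bounded norm on the common linear part, and \eqref{eq:solution} shows that all the $\Delta_i$ are $O(1)$. By \eqref{eq:t} we have $\Gamma\ll1$, and \eqref{eq:Xibound} suffices. Otherwise $D=1$. As $\q$ is balanced, \eqref{eq:Gamma} gives $\Gamma\ll\Pi^{5/6}$, and the first inequality in \eqref{eq:Xibound} gives $\Xi\ll\Pi^{-(1-\delta)/6}$.
\end{proof}

\begin{lem}\label{lem:dominant}
Suppose that the $\LL_i$ have the same linear part. Let $0<\delta<1$, and let $\psi$ be nonincreasing with $\sum k^{1-\delta}\psi(k)^\delta<\infty$. Put
\[
E_\q=\Big\{x\in X\ \Big|\ \prod_i\dist(\langle\q,\f_i(x_i)\rangle,\Z)<\psi(\Pi_+(\q))\Big\}.
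\]
Then the set of points lying in $E_\q$ for infinitely many unbalanced $\q$ is $\HH^{d-1+\delta}$-null.
\end{lem}

\begin{proof}
Let $\q$ be large and unbalanced. Choose $j\in I$ with $Q_j=Q_{(1)}$, and put $Q=|q_j|$ and $\epsilon=\psi(\Pi_+(\q))$. The other entries of $\q$ are $O(Q^{1/2})$. Since the linear parts agree, $f_{i,j}$ is nonconstant for every $i$. So each $\langle\q,\f_i\rangle$ has gradient $O(Q)$, and one fixed partial derivative of it has size $\gg Q$ throughout $X_i$.

By ($*$), $E_\q$ is covered by the products of the sets
\[
\{x_i\in X_i\mid\dist(\langle\q,\f_i(x_i)\rangle,\Z)\le\theta_i\},
\]
where the $\theta_i\le1$ are dyadic and $\prod\theta_i\asymp\epsilon$. By symmetry we may assume that $\theta_1$ is the smallest. Use a grid of mesh $r=\theta_1/Q$. In each column of the grid in the direction of the large derivative, each of the $O(Q)$ relevant integers accounts for $O(\theta_i/(Qr))$ cells. So the $i$th set meets $O(\theta_ir^{-d_i})$ cells, and the product has $(d-1+\delta)$-dimensional content
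\[
\ll r^{\delta-1}\prod_i\theta_i\asymp Q^{1-\delta}\epsilon^\delta\prod_{i>1}\theta_i^{1-\delta}.
\]
There are $O(1)$ choices of $\theta_1$ once the other $\theta_i$ are fixed. Summing geometric series gives $\HH_\infty^{d-1+\delta}(E_\q)\ll Q^{1-\delta}\epsilon^\delta$.

Let $P=\prod_{j'\ne j}|q_{j'}|_+$. By monotonicity,
\[
Q^{1-\delta}\psi(QP)^\delta\le2P^{\delta-2}\sum_{(Q-1)P<k\le QP}k^{1-\delta}\psi(k)^\delta.
\]
The sum over $Q$ is therefore $O(P^{\delta-2})$. This is summable over the other entries of $\q$, because $2-\delta>1$. Hence the contents of the $E_\q$ are summable over unbalanced $\q$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:product} and \ref{thm:main}]
We begin with divergence, for which the linear parts may differ. Let $0<\delta<1$, and let $\psi$ be nonincreasing with $\sum k^{1-\delta}\psi(k)^\delta=\infty$. Let $W(\psi)$ be the set of $y\in\R$ with $\dist(ky,\Z)<\psi(k)$ for infinitely many $k$. By Jarn\'ik's theorem, $W(\psi)$ has infinite $\HH^\delta$-measure in every interval (see \cite{BDV,BV1}).

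Some matrix entry $y_{i,j}$ can be taken as the first coordinate of a bi-Lipschitz chart of $\MM$. By taking $\q$ along the $j$th axis, we see that $y_{i,j}\in W(\psi)$ implies $Y\in W^\times(\psi)$. In the chart, $W^\times(\psi)$ thus contains the product of a set of infinite $\HH^\delta$-measure and a $(d-1)$-dimensional cube. The slicing inequality $\HH^{d-1+\delta}(A\times B)\gg\HH^\delta(A)\lambda(B)$ \cite[Theorem 7.7]{Ma} gives
\[
\HH^{d-1+\delta}(\MM\cap W^\times(\psi))=\infty.
\]
This applies to $\psi(k)=k^{-v/n}$ and $\delta=2n/(n+v)$, which proves the lower bound in (ii).

If $v_0/n<u<w<v/n$, every point of $X$ corresponding to a matrix in $W^\times_v$ has infinitely many solutions. Apply Lemma \ref{lem:main}(i), and let $u\to v_0/n$ and $w\to v/n$. This proves the upper bound in (ii).

For convergence in (iii), take $w=v/n$, so that $\delta=2/(w+1)$. Convergence and monotonicity give $k^{2-\delta}\psi(k)^\delta\to0$, so $\psi(k)\le k^{-w}$ for large $k$. Lemma \ref{lem:main}(ii) now disposes of the balanced $\q$, and Lemma \ref{lem:dominant} of the unbalanced ones.

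To deduce \eqref{eq:spectrum}, take $v_0<v''<v'<v$, and apply the measure law with $v''$ in place of $v$ and with $\psi(k)=k^{-v'/n}$. Letting $v''\to v$ gives $\dim(\MM\cap W_v^\times)\le d-1+\delta$. The same bound for $v+1/l$, $l\in\N$, shows that $\{Y\in\MM\mid\om(Y)>v\}$ is $\HH^{d-1+\delta}$-null. Since $\MM\cap W^\times_v$ has infinite measure, so does $\{Y\in\MM\mid\om(Y)=v\}$. This proves (iii).

Finally we prove (i). For $\y_i\in\LL_i$ we have $\dist(\langle\q,\y_i\rangle,\Z)\ll_{\y_i}D_{\LL_i}(\q)$. Together with Dirichlet's theorem, this gives $\om\ge v_0$ at every point of $\LL$, which settles the case $v_0=\infty$.

If $v_0<\infty$, replace each $\MM_i$ by its set of nondegenerate points, which is open and has full measure. By (ii), $\MM\cap W^\times_v$ then has dimension less than $d$ for each $v>v_0$. Hence $\om=v_0$ almost everywhere on $\MM$. The same argument applies to $\MM=\LL$. Theorem \ref{thm:main} is (i) and (iii) with $m=1$.
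\end{proof}

\section{Two Special Cases}\label{sec:cases}

Two examples with $n=1$ mark the limits of \eqref{eq:spectrum}. The first shows that the upper bound in Theorem \ref{thm:product}(ii) cannot be lowered in general.

\begin{prop}
Let $a\in\R$ satisfy $1<\sigma(a)<\infty$, and let $\MM=\{a\}\times\R\subset M_{2,1}$. Then $v_0=\sigma(a)$, and for all real $v>v_0$,
\[
\dim(\MM\cap W^\times_v)=\max\Big(\frac2{1+v},\frac1{1+v-v_0}\Big).
\]
\end{prop}

\begin{proof}
The value of $v_0$ is immediate from the definition of $\kappa$. By Theorem \ref{thm:product}(ii), we only need the lower bound $1/(1+v-v_0)$. For $u<v_0$ choose $q_k\to\infty$ with $\dist(q_ka,\Z)<q_k^{-u}$. If $\dist(q_kx,\Z)<q_k^{u-v}$ infinitely often, then $(a,x)^T\in W^\times_v$.

For each $k$, the intervals of radius $1/q_k$ about the points $p/q_k$ cover $\R$. By the mass transference principle \cite{BV1}, shrinking the radii to $q_k^{-(1+v-u)}$ leaves a limsup set of dimension at least $1/(1+v-u)$. Let $u\to v_0$.
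\end{proof}

The second shows that, for dependent rows, the dimension is not inherited even from a hyperplane.

\begin{prop}
In $\LL=\{(x,y,x+y)^T\}\subset M_{3,1}$, let $\MM$ be the curve $y=x^2$, and let $\MM'$ be the curve $x^2+y^2=3$. Both are everywhere nondegenerate in $\LL$, and $\om(\MM)=\om(\MM')=\om(\LL)$. However, for $v>9$,
\[
\dim(\MM'\cap W^\times_v)\le\frac2{v-1}<\frac3{v+3}\le\dim(\MM\cap W_v^\times).
\]
\end{prop}

\begin{proof}
Both curves have nonzero curvature, and the exponents agree by Theorem \ref{thm:matrix}. We use the Jarn\'ik--Besicovitch theorem: $\dim\{x\mid\sigma(x)\ge\tau\}=2/(1+\tau)$ for $\tau\ge1$.

If $|x-a/b|<b^{-\mu}$ with $\mu>2$, take $q=b^2$. At the corresponding point of $\MM$, all three factors in \eqref{eq:def} can be made $\ll_xq^{1-\mu/2}$. Thus $\sigma(x)\ge1+2v/3$ implies $\om\ge v$, which gives the lower bound.

The circle $x^2+y^2=3$ has no rational point. So if $p_1,p_2$ are the integers nearest to $qx,qy$, with $q\geq1$, then
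\[
1\le|p_1^2+p_2^2-3q^2|\ll q\max(|qx-p_1|,|qy-p_2|).
\]
Each of the distances from $qx$, $qy$ and $q(x+y)$ to $\Z$ is at most the sum of the other two. Hence the two largest are $\gg1/q$. It follows that at a point of $\MM'\cap W^\times_v$, one of $x,y,x+y$ has $\sigma\ge v-2$. Each of these functions is a local diffeomorphism on $\MM'$ outside two points, which gives the upper bound.
\end{proof}

\begin{remark}
We have not decided whether the measure law in Theorem \ref{thm:product}(iii) holds, under suitable conditions, at the endpoint $v=v_0>n$. For non-parallel subspaces and $v_0<v<2v_0-n$ we have only the bounds in (ii). Nor do we know whether \eqref{eq:spectrum} holds for every $v>n$ on all everywhere nondegenerate submanifolds of $M_{m,1}$ when $m\ge3$.
\end{remark}

\end{document}
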